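\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\Ins}{\I_{\mathrm{ns}}}
\newcommand{\wb}{w_\bullet}
\newcommand{\mA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Uid}{\dot{\mathbf U}^\imath}
\newcommand{\Usi}{\dot{\mathbf U}^{*,\imath}}
\newcommand{\Kd}{\dot{\mathfrak K}}
\newcommand{\f}{\mathbf f}
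\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\T}{\mathtt T}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\mf}{\mathfrak}
\newcommand{\bX}{\breve X}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Quantum symmetric pairs at arbitrary roots of $1$]
{The quantum Frobenius morphism for quantum symmetric pairs at arbitrary roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image and the kernel of Lusztig's quantum Frobenius morphism on a modified $\imath$quantum group. The Satake diagram is of any symmetrizable Kac--Moody type, the parameters are arbitrary, and the root of $1$ has any order for which Lusztig's morphism is defined. We decide exactly when the image lies in an $\imath$quantum group of the dual datum. At even order the image can be the enveloping algebra of a non-reductive Lie algebra. We also show that the Frobenius splitting of Bao and Song does not extend to the pairs of type AIII with black nodes.
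\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Ud$ be a modified quantum group whose parameter $v$ is specialized to a root of $1$, and let $l_i$ be the order of $v_i^2$. Lusztig's quantum Frobenius morphism $\Fr$ maps $\Ud$ onto the modified quantum group $\Ud^*$ of a dual root datum, with parameters $v_i^*=\pm1$ \cite[Chap.~35]{Lu}. It divides the exponent of $E_i^{(n)}$ and $F_i^{(n)}$ by $l_i$, and kills these elements if $l_i\nmid n$. The construction is limited neither to odd order nor to finite type.

\subsection{}
A quantum symmetric pair $(\U,\Ui)$ is given by a Satake diagram $(\Ib,\tau)$ and parameters $\vs_i,\kappa_i$ \cite{Le99,Ko14}. Bao and Sale \cite[Theorem~4.1]{BS21} proved that $\Fr$ restricts to a homomorphism $\Uid\to\Usi$ of modified $\imath$quantum groups. They assume that the type is finite, that $v$ has odd order (prime to $3$ in type $G_2$), and that $\kappa_i=0$. They also observed that at even order $(\Ib,\tau)$ need not be admissible for the dual datum, so that even the target is unclear.

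Bao and Song \cite{BSo22} split this homomorphism for quasi-split pairs, and proposed extending their results to all symmetric pairs. The recent work of Song and Zhang on $\imath$quantum groups and quantum symmetric spaces at roots of $1$ \cite{SZ26a,SZ26b} is also at odd order.

\subsection{}
In this paper we remove the three hypotheses of \cite{BS21}. We define an explicit algebra $\Kd$ in the completion of $\Ud^*$. Theorem~\ref{thm:main} shows that $\Kd$ is the image of $\Uid$, proves that $\Kd$ is free of the same size as an $\imath$quantum group of the dual datum, and gives the kernel. If $\kappa_i\ne0$ for some even $l_i$, one may have to adjoin idempotents to the image to obtain $\Kd$.

In Theorem~\ref{thm:dual} we give a necessary and sufficient condition for the image to lie in some $\Usi$. The condition holds whenever the $l_i$ are odd at the nodes of type AI$_1$. For instance, it holds at every order in types AII, AIV, BII, CII, DII and FII. The diagram of the target is a generalized Satake diagram in the sense of Regelskis and Vlaar \cite{RV20}.

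In finite type and characteristic $0$, with all $v_i^*=1$, the algebra $\Kd$ is a modified enveloping algebra of the Lie algebra $\mf k$ generated by the black nodes, $\mf h^\theta$, and
\[
b_i=f_i+\vs_i^*\,\T_{\wb}(e_{\tau i})-\tfrac12\sigma_i^*h_i .
\]
Here $\vs_i^*,\sigma_i^*$ are given by \eqref{eq:dualpar}. This Lie algebra has an Iwasawa decomposition, but need not be reductive. For $(\mf{so}_{2n+1},\mf{so}_{2n})$ at order divisible by $8$, it is the stabilizer of a vector in $\mf{sp}_{2n}$.

\subsection{}
One might expect $\Uid\to\Kd$ to be split in general. Theorem~\ref{thm:nosplit} shows that in type AIII with black nodes there is no weight-preserving splitting, even in the setting of \cite{BS21}. We do not decide this question for the other non-quasi-split types. Theorem~\ref{thm:small} extends the dimension formula of \cite{BS21} for the small $\imath$quantum group, over a field, to even orders and all parameters.

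\subsection{}
The proofs have two ingredients. The first is the identification of $\Uid\one_\zeta$ with a parabolic Verma module, due to Bao and Wang \cite{BW18,BW21} for their parameters. The second is a single generating function for the $\imath$divided powers at all white nodes. It plays the role of the formulas of \cite{BeW18,WB18,BW21}. In type AI$_1$ it satisfies the $q$-difference equation of the Al-Salam--Chihara generating function, whose relation to quantum $\mf{sl}_2$ is well known; cf.\ \cite{KV98}.

\subsection{}
Section~\ref{sec:2} fixes the setting. The $\imath$divided powers are constructed in Section~\ref{sec:3}, and the main theorems are proved in Section~\ref{sec:4}. Sections~\ref{sec:5} and~\ref{sec:6} treat splittings and the small $\imath$quantum group.

\section{Preliminaries}\label{sec:2}

Our notation for quantum groups is that of \cite{Lu}.

\subsection{Cartan data and root data}
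\subsubsection{}
Let $(\I,\cdot)$ be a Cartan datum, and let $(Y,X,\dots)$ be an $X$-regular and $Y$-regular root datum of this type. We write $\al_i\in X$ for the simple roots, $a_{ij}=\pr{i}{\al_j}$ and $v_i=v^{(i\cdot i)/2}$. Fix $N\ge1$. Let $\mA'$ be the quotient of $\mA=\Z[v,v^{-1}]$ by the $N$-th cyclotomic polynomial, and let $l_i$ be the order of $v_i^2$ in $\mA'$.

The dual datum \cite[2.2.4--2.2.5]{Lu} has $i\circ j=(i\cdot j)l_il_j$ and
\[
X^*=\{\la\in X\mid \pr{i}{\la}\in l_i\Z\ \text{ for all } i\},\qquad
\al_i^*=l_i\al_i,\qquad \pr{i^*}{\la}=\pr{i}{\la}/l_i .
\]
Its Cartan matrix is $a^*_{ij}=a_{ij}l_j/l_i$, its Weyl group is the same, and $v_i^*=v_i^{l_i^2}$. In $\mA'$ we have
\begin{equation}\label{eq:signs}
v_i^{l_i}=v_i^*=\pm1\quad(l_i\text{ odd}),\qquad v_i^{l_i}=-1,\ \ v_i^*=1\quad(l_i\text{ even}).
\end{equation}
In both cases $(-v_i)^{l_i}=-v_i^*$.

\subsubsection{}
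Let $O$ be an integral domain of characteristic $0$, for instance $\Z$, and put $\bA=O[v,v^{-1}]$. Algebras without a left subscript are defined over the fraction field of $\bA$. Throughout, $R$ is a nonzero commutative $\bA$-algebra in which the $N$-th cyclotomic polynomial vanishes at $v$.

\subsection{Quantum groups}
\subsubsection{}
Let $\f$, $\U$ and $\Ud$ be Lusztig's algebras. We write $K_i$ for $\widetilde K_i$ and $\T_i$ for $T''_{i,1}$. The completion $\Ud^\wedge$ consists of the formal sums $\sum x_{\la,\la'}$, with $x_{\la,\la'}\in\one_\la\Ud\one_{\la'}$, in which $\la-\la'$ takes finitely many values. For $c\subset X$ put $\one_c=\sum_{\la\in c}\one_\la$. We use the same notation for the forms over $\bA$ and $R$, and add a star for the dual datum.

The quantum Frobenius morphism $\Fr:{}_{\mA'}\Ud\to{}_{\mA'}\Ud^*$ is given by
\begin{equation}\label{eq:Fr}
E_i^{(n)}\one_\la\mapsto E_i^{(n/l_i)}\one_\la,\qquad F_i^{(n)}\one_\la\mapsto F_i^{(n/l_i)}\one_\la
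\qquad(l_i\mid n,\ \la\in X^*),
\end{equation}
and it kills these elements for all other $n,\la$. By \cite[Theorem~35.1.9]{Lu} it exists if the Dynkin diagram has no odd cycles and
\begin{equation}\label{eq:Lua}
l_i\ge 1-a_{ij}\quad\text{whenever } i\ne j\text{ and } l_j\ge2 .
\end{equation}
In finite type, with $i\cdot i=2$ for short roots, these conditions can fail only for $N\in\{3,4,6\}$; for those orders see \cite{Len,Ne23}. \emph{We assume that $\Fr$ exists, and impose no other condition on $N$ unless we say so.} We extend $\Fr$ to $R$ and to the completions.

\begin{lem}\label{lem:braid}
We have $\Fr\circ\T_j=\T_j\circ\Fr$ on ${}_R\Ud$.
\end{lem}

\begin{proof}
By \cite[37.1.3, 41.1.2]{Lu}, $\T_j$ acts on the integral form, with $\T_j(\one_\la)=\one_{s_j\la}$ and, for $i\neq j$,
\[
\T_j(E_j^{(n)})=(-1)^nv_j^{-n(n-1)}F_j^{(n)}K_j^n,\qquad
\T_j(E_i^{(n)})=\sum_{r+s=-na_{ji}}(-v_j)^{-r}E_j^{(s)}E_i^{(n)}E_j^{(r)} .
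\]
The formulas for $F_j^{(n)}$ and $F_i^{(n)}$ are similar. Apply \eqref{eq:Fr}. The surviving terms are those of the same formulas for the dual datum, and their coefficients agree by \eqref{eq:signs}.
\end{proof}

\subsubsection{}
Call a monomial $\theta_{i_1}^{(n_1)}\cdots\theta_{i_k}^{(n_k)}$ \emph{divisible} if $l_{i_s}\mid n_s$ for all $s$. The morphism $\Fr$ induces a surjection $\Fr:{}_R\f\to{}_R\f^*$ which kills the other monomials. Under Lusztig's conditions the next lemma follows from \cite[Theorem~35.1.8]{Lu}. We give a proof, using the Steinberg module as in \cite[\S35.4]{Lu}, which needs only the existence of $\Fr$.

\begin{lem}\label{lem:ker}
The kernel of $\Fr:{}_R\f\to{}_R\f^*$ is spanned by the non-divisible monomials.
\end{lem}

\begin{proof}
It suffices to show that $\Fr$ is injective on the span of the divisible monomials. Let $\pi$ be the projection of ${}_R\f$ onto $S={}_R\f/\sum_{i}\sum_{n\ge l_i}{}_R\f\,\theta_i^{(n)}$. By \cite[14.3.2, 14.4.11, 33.1.3]{Lu}, $S$ is a free $R$-module whose character is given by the Weyl--Kac formula for the highest weight with coordinates $l_i-1$. Put
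\[
D=\sum_w(-1)^{\ell(w)}e^{\rho-w\rho},\qquad D^*=\sum_w(-1)^{\ell(w)}e^{\rho^*-w\rho^*},
\]
where $\rho$ and $\rho^*$ have coordinates $1$ and $l_i$. Give $\theta_i\in\f^*$ the degree $l_i i$. Then the characters of $\f$, $\f^*$ and $S$ are $1/D$, $1/D^*$ and $D^*/D$. So, with $r$ the twisted coproduct of $\f$,
\[
\Psi=(\Fr\otimes\pi)\circ r:\ {}_R\f\longrightarrow{}_R\f^*\otimes S
\]
is a graded map between free modules having the same finite rank in each degree.

Let $x$ be a divisible monomial and $y$ homogeneous. Expand $r(x)$ in tensors $x_1\otimes x_2$ of monomials. If $\Fr(x_1)\ne0$, then $x_1$ and $x_2$ are divisible. If moreover $x_2\neq1$, then $\pi({}_R\f\,x_2)=0$. Therefore
\[
\Psi(yx)=v^{|y|\cdot|x|}\,\Fr(x)\otimes\pi(y)+(\text{terms of smaller degree in }S).
\]
By induction on the degree in $S$, the map $\Psi$ is surjective, hence bijective. Taking $y=1$ gives $\Psi(x)=\Fr(x)\otimes\pi(1)$, which proves the claim.
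\end{proof}

\subsection{Quantum symmetric pairs}
\subsubsection{}
Let $\Ib\subset\I$ be of finite type, with longest element $\wb$, and put $\Iw=\I\setminus\Ib$. Let $\tau$ be an involution of the root datum which preserves $\Ib$ and acts on it as $-\wb$. We assume that $(\Ib,\tau)$ is a \emph{generalized Satake diagram} \cite{RV20}: there is no $i=\tau i\in\Iw$ whose connected component in $\Ib\cup\{i\}$ has type $A_2$. Every admissible pair in the sense of \cite{Ko14,BS21} has this property. Put $\theta=-\wb\tau$ and
\[
n_i=\pr{i}{\wb\al_{\tau i}}\quad(i\in\Iw),\qquad
\Ins=\{i\in\Iw\mid \tau i=i,\ a_{ij}=0\text{ for all }j\in\Ib\}.
\]
The elements of $\Ins$ are the nodes of type AI$_1$. Let $\delta_i=1$ for $i\in\Ins$ and $\delta_i=0$ otherwise.

\begin{definition}
\emph{Parameters} are elements $\vs_i\in\bA\setminus\{0\}$ and $\sigma_i\in\bA$, for $i\in\Iw$, such that
\begin{gather}
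\vs_i=\vs_{\tau i}\quad\text{if } n_i=0,\label{eq:P1}\\
\sigma_i=0\quad\text{unless } i\in\Ins\text{ and } a_{ki}\in2\Z\text{ for all }k\in\Ins.\label{eq:P2}
\end{gather}
Put $\kappa_i=\sigma_i/(v_i^2-1)$. The algebra $\Ui\subset\U$ is generated by $E_j,F_j$ ($j\in\Ib$), the $K_\mu$ with $\theta\mu=\mu$, and
\[
B_i=F_i+Y_i+\kappa_iK_i^{-1},\qquad\text{where } Y_i=\vs_i\T_{\wb}(E_{\tau i})K_i^{-1}\quad(i\in\Iw).
\]
\end{definition}

The parameters of \cite{BS21} are the special case where $\vs_i\in\pm v^\Z$, $\kappa_i\in\mA$, and certain bar-invariance conditions hold. Set
\[
\bX=(1-\theta)X+\sum_{\sigma_i\ne0}\Z\al_i,\qquad X_\imath=X/\bX,\qquad \ov\la=\la+\bX .
\]
The second summand of $\bX$ makes every $B_i$ homogeneous for $X_\imath$. Note that $\theta=-1$ on $\bX$, and that $\pr{i}{\bX}\subset2\Z$ for $i\in\Ins$ by \eqref{eq:P2}. We define
\[
\Uid=\bigoplus_{\zeta\in X_\imath}\Ui\one_\zeta\subset\Ud^\wedge,\qquad
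{}_\bA\Uid=\Uid\cap{}_\bA\Ud^\wedge,\qquad {}_R\Uid=R\otimes_\bA{}_\bA\Uid .
\]

\subsubsection{}
Put $B_j=F_j$ for $j\in\Ib$. For a sequence $J$ in $\I$, let $F_J$ and $B_J$ be the corresponding products.

\begin{prop}[{\cite[Proposition~6.2]{Ko14}}]\label{prop:Kolb}
If $\{F_J\}_{J\in\mathcal J}$ is a basis of $\U^-$, then $\{B_J\}_{J\in\mathcal J}$ spans $\Ui$ as a right module over the subalgebra generated by the $E_j$ $(j\in\Ib)$ and the $K_\mu$ $(\theta\mu=\mu)$.
\end{prop}

Kolb proves this for admissible pairs. For the extension to generalized Satake diagrams see \cite[\S4]{RV20} and \cite[\S6]{AV22}. If $(\Ib,\tau)$ is admissible, we need the extension only for the dual datum in Theorem~\ref{thm:dual}.

For $\la\in X$, let $M_\la$ be the quotient of $\Ud\one_\la$ by the left ideal generated by the $x^+\one_\la$, where $x\in\f$ is homogeneous and its degree involves a node of $\Iw$. Let $\eta_\la$ be the image of $\one_\la$, and let $\f_\bullet\subset\f$ be the subalgebra for $\Ib$. By the triangular decomposition,
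\begin{equation}\label{eq:M}
\f\otimes\f_\bullet\xrightarrow{\ \sim\ }M_\la,\qquad x\otimes y\mapsto x^-y^+\eta_\la ,
\end{equation}
and the same holds over $\bA$ and $R$. We grade $M_\la$ by the number of white letters in $x$. The element $B_Jy^+\eta_\la$ equals $F_Jy^+\eta_\la$ up to terms of lower degree. Hence Proposition~\ref{prop:Kolb} shows that
\begin{equation}\label{eq:inj}
\Uid\one_{\ov\la}\longrightarrow M_\la,\quad u\mapsto u\eta_\la,\qquad\text{is injective.}
\end{equation}

\section{The $\imath$divided powers}\label{sec:3}

\subsection{A generating function}
Fix $i\in\Iw$, and put
\[
\exp_i(x)=\sum_{n\ge0}v_i^{-n(n-1)/2}\frac{x^n}{[n]_i^!},\qquad
A_i(t)=1+\sigma_it-\delta_i\vs_iv_i^3t^2 .
\]
We have $\exp_i(v_i^2x)=(1+(v_i^2-1)x)\exp_i(x)$, and
\begin{equation}\label{eq:Yn}
Y_i^{(n)}:=Y_i^n/[n]_i^!=\vs_i^n\,v_i^{-n_in(n-1)/2}\,\T_{\wb}(E_{\tau i}^{(n)})K_i^{-n}.
\end{equation}
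For $i\in\Ins$ and integers $m\equiv m_0 \pmod 2$, define $\Pi_{m_0,m}(t)\in1+t\bA[[t]]$ by
\begin{equation}\label{eq:Pi}
\Pi_{m_0,m_0}(t)=1,\qquad \Pi_{m_0,m-2}(t)=A_i(v_i^{-m}t)\,\Pi_{m_0,m}(t).
\end{equation}
For $i\notin\Ins$ we have $A_i=1$, and we put $\Pi_{m_0,m}=1$. In both cases
\begin{equation}\label{eq:Pi2}
\Pi_{m_0,m-2}(t)=A_i(v_i^{-m_0}t)\,\Pi_{m_0,m}(v_i^2t),
\end{equation}
because the two sides agree at $m=m_0$ and satisfy the same recursion in $m$.

\begin{definition}
For $\la\in X$, define $B_{i,\la}^{(n)}\in{}_\bA\Ud^\wedge$ by
\begin{equation}\label{eq:B}
\sum_{n\ge0}v_i^{-n(n-1)/2}B_{i,\la}^{(n)}\,t^n=\exp_i(tF_i)\;\Pi_{\pr{i}{\la},\,h}(t)\;\exp_i(tY_i)\,\one_{\ov\la},
\end{equation}
where $h$ stands for the operator acting on the weight $\nu$ by $\pr{i}{\nu}$.
\end{definition}

Thus $B_{i,\la}^{(n)}\one_\mu$, for $\mu\in\ov\la$, is $F_i^{(n)}\one_\mu$ plus a combination of the $F_i^{(a)}Y_i^{(b)}\one_\mu$ with $a<n$. For example $B_{i,\la}^{(1)}=(B_i-\kappa_iv_i^{-\pr{i}{\la}})\one_{\ov\la}$.

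\begin{prop}\label{prop:div}
The element $B_{i,\la}^{(n)}$ lies in $\one_{\ov{\la-n\al_i}}\,{}_\bA\Uid\,\one_{\ov\la}$.
\end{prop}

\begin{proof}
Write $q=v_i$ and drop the index $i$ from $B,F,Y,K,A,\vs,\delta,\exp$. Let $T=\T_{\wb}(E_{\tau i})\in\U^+$. We claim that Lusztig's derivations satisfy ${}_ir(T)=\delta$ and $r_i(T)\in\U_\bullet^+$. This is clear if $i\in\Ins$, since then $T=E_i$. It is clear if $\tau i\ne i$, since then both vanish. In the remaining case $T$ has weight $\wb\al_i\neq\al_i$, so $r_i(T)\in\U^+_\bullet$. Moreover $s_i\wb\al_i>0$, so $\T_i(T)\in\U^+$ by \cite[40.1.2]{Lu}, and ${}_ir(T)=0$ by \cite[38.1.6]{Lu}.

Put $Z=\vs q^3r_i(T)$. It lies in $\Ui$ and commutes with $F$. By \cite[3.1.6]{Lu},
\[
(q^2-1)(YF-q^2FY)=Z-\delta\vs q^3K^{-2}.
\]
Induction on $n$ gives
\[
(q^2-1)(YF^n-q^{2n}F^nY)=q^{n-1}[n]_i\,F^{n-1}\bigl(Z-\delta\vs q^{2n+1}K^{-2}\bigr).
\]
Sum over $n$, and use $K^{-1}\exp(tF)=\exp(q^2tF)K^{-1}$. We obtain
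\[
\bigl(1+(q^2-1)tB-t^2Z\bigr)\exp(tF)=\exp(q^2tF)\bigl(A(tK^{-1})+(q^2-1)tY\bigr).
\]
Let $m_0=\pr{i}{\la}$, and let $G(t)$ be the series \eqref{eq:B}. We have $Y\,\Pi_{m_0,h}=\Pi_{m_0,h-2}\,Y$. Multiplying on the right by $\Pi_{m_0,h}(t)\exp(tY)\one_{\ov\la}$ and using \eqref{eq:Pi} and \eqref{eq:Pi2}, we get
\begin{align*}
\bigl(1+(q^2-1)tB-t^2Z\bigr)G(t)&=\exp(q^2tF)\,\Pi_{m_0,h-2}(t)\,\bigl(1+(q^2-1)tY\bigr)\exp(tY)\one_{\ov\la}\\
&=A(q^{-m_0}t)\,G(q^2t).
\end{align*}
So $(q^{2n}-1)$ times the $n$-th coefficient of $G$ is a left $\Ui$-combination of the earlier coefficients. As $G(0)=\one_{\ov\la}$, all coefficients lie in $\Uid$. They are integral by \eqref{eq:Yn}.

Finally, $F^{(a)}Y^{(b)}$ has degree $-(a+b)\al_i$ in $X_\imath$. The power $t^e$, $e>0$, occurs in $\Pi$ only if $i\in\Ins$ and either $e$ is even or $\sigma_i\ne0$. In these cases $e\al_i\in\bX$. This gives the left idempotent.
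\end{proof}

\subsection{The integral form}
A \emph{letter} is one of the symbols $F_i^{(n)}$ ($i\in\I$) or $E_j^{(n)}$ ($j\in\Ib$), with $n\geq1$. A \emph{word} is a product $w=x_1\cdots x_k$ of letters. Its degree is the sum of the exponents of its white letters. It is \emph{divisible} if each exponent is a multiple of the corresponding $l_i$.

Given $\la\in X$, let $\la_s$ be $\la$ plus the weight of $x_{s+1}\cdots x_k$. Put $\tilde x_s=B_{i,\la_s}^{(n)}$ if $x_s=F_i^{(n)}$ is white, and $\tilde x_s=x_s\one_{\ov{\la_s}}$ otherwise. The \emph{lift} of $w$ at $\la$ is $\tilde w_\la=\tilde x_1\cdots\tilde x_k\one_{\ov\la}\in{}_\bA\Uid$. Since $Y_i$ lowers the degree in $M_\la$, we have
\begin{equation}\label{eq:lead}
\tilde w_\la\eta_\la=w\eta_\la+(\text{terms of lower degree}).
\end{equation}

\begin{prop}\label{prop:iso}
For every $\la\in X$, the map ${}_R\Uid\one_{\ov\la}\to{}_RM_\la$, $u\mapsto u\eta_\la$, is bijective, and ${}_R\Uid\one_{\ov\la}$ is spanned by the lifts $\tilde w_\la$. In particular ${}_R\Uid$ embeds in ${}_R\Ud^\wedge$.
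\end{prop}

\begin{proof}
Over $\bA$ the map is injective by \eqref{eq:inj}. By \eqref{eq:M}, \eqref{eq:lead} and induction on the degree, the span of the lifts maps onto ${}_\bA M_\la$. Now tensor with $R$.
\end{proof}

\section{Quantum Frobenius homomorphism}\label{sec:4}

\subsection{The algebra $\Kd$}
\subsubsection{}
Write $A_i(t)=(1-\xi_it)(1-\xi_i't)$ over an extension of $\bA$. For $i\in\Iw$, define elements of $\bA$ by
\begin{equation}\label{eq:dualpar}
\vs_i^*=v_i^{-n_il_i(l_i-1)/2}\,\vs_i^{l_i},\qquad
\sigma_i^*=-v_i^{l_i(l_i-1)/2}\bigl(\xi_i^{l_i}+\xi_i'^{\,l_i}\bigr).
\end{equation}
Note that $\sigma_i^*=0$ if $i\notin\Ins$, or if $\sigma_i=0$ and $l_i$ is odd. Let $Y_i^*\in\U^*$, $A_i^*$ and $\exp_i^*$ be defined like $Y_i$, $A_i$ and $\exp_i$, using $\vs_i^*,\sigma_i^*,v_i^*$. Put
\[
\Lambda=\{\nu\in X^*\cap\bX\mid \pr{i^*}{\nu}\in2\Z\text{ whenever }\sigma_i\ne0\},\qquad [\la]=\la+\Lambda .
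\]

\begin{lem}\label{lem:Lambda}
\begin{enumerate}
\item If $i\in\Ins$, $\nu\in X^*\cap\bX$ and $l_i$ is odd, then $\pr{i^*}{\nu}$ is even. So $\Lambda=X^*\cap\bX$ if $l_i$ is odd whenever $\sigma_i\neq0$.
\item We have $2(X^*\cap\bX)\subset(1-\theta)X^*\subset\Lambda$.
\item If $j\in\Ins$, and $\sigma_j\ne0$ or $l_j$ is even, then $\al_j^*\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $l_i\pr{i^*}{\nu}=\pr{i}{\nu}$ is even. Part (2) holds because $X^*$ is $\theta$-stable, $\theta=-1$ on $\bX$, and $\theta i=-i$ for $i\in\Ins$.

In (3) we have $\al_j^*\in X^*\cap\bX$, as $2\al_j\in\bX$. Let $\sigma_i\neq0$. By (1) we may assume that $l_i$ is even. Since $a_{ji}$ is even by \eqref{eq:P2}, we have $(-1)^{a^*_{ij}}=v_i^{l_ja_{ij}}=v_j^{l_ja_{ji}}=1$ in $\mA'$.
\end{proof}

\subsubsection{}
Let $\la\in X^*$. We define series $P_{i,\la,d}(s)\in R[[s]]$. For $i\notin\Ins$ let $P_{i,\la,d}=1$. For $i\in\Ins$ let
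\begin{equation}\label{eq:P}
P_{i,\la,d}(s)=\begin{cases}
A_i^*\bigl((v_i^*)^{\pr{i^*}{\la}}s\bigr)^{-d/2},& d\text{ even},\\
(1+\gamma_is)^{-d},& l_i\text{ even and }\sigma_i=0,
\end{cases}
\end{equation}
where $\gamma_i=-v_i^{l_i(l_i-1)/2}(\vs_iv_i^3)^{l_i/2}$. In the second case $\sigma_i^*=2\gamma_i$, and $A_i^*(s)=(1+\gamma_is)^2$ in $R[s]$ by \eqref{eq:signs}. So the two lines agree where both apply. By Lemma~\ref{lem:Lambda}(1) they cover all $d=\pr{i^*}{\nu}$ with $\nu\in\Lambda+\Z\al_i^*$. Define $\mf B_{i,\la}^{(k)}\in{}_R\Ud^{*,\wedge}$ by
\begin{equation}\label{eq:frakB}
\sum_{k\ge0}(v_i^*)^{-k(k-1)/2}\,\mf B_{i,\la}^{(k)}\,s^k=\exp_i^*(sF_i)\;P_{i,\la,\,h^*-\pr{i^*}{\la}}(s)\;\exp_i^*(sY_i^*)\,\one_{[\la]},
\end{equation}
where $h^*$ acts on the weight $\nu$ by $\pr{i^*}{\nu}$. Odd powers of $s$ occur in $P$ only if $\sigma_i\neq0$ or $l_i$ is even. So Lemma~\ref{lem:Lambda}(2),(3) gives
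\begin{equation}\label{eq:hom}
\mf B_{i,\la}^{(k)}=\one_{[\la-k\al_i^*]}\,\mf B_{i,\la}^{(k)}\,\one_{[\la]} .
\end{equation}

\begin{definition}
Let $\Kd$ be the $R$-subalgebra of ${}_R\Ud^{*,\wedge}$ generated by $\mf B_{i,\la}^{(k)}$, $E_j^{(k)}\one_{[\la]}$ and $F_j^{(k)}\one_{[\la]}$, for $i\in\Iw$, $j\in\Ib$, $\la\in X^*$ and $k\ge0$.
\end{definition}

\subsection{The image and the kernel}

\begin{thm}\label{thm:main}
The quantum Frobenius morphism restricts to an $R$-algebra homomorphism $\Fr:{}_R\Uid\to\Kd$. For every $\la\in X^*$ the following hold.
\begin{enumerate}
\item $\Fr({}_R\Uid)\one_{[\la]}=\Kd\one_{[\la]}$.
\item The map $\Kd\one_{[\la]}\to{}_RM^*_\la$, $x\mapsto x\eta_\la$, is bijective. In particular $\Kd\one_{[\la]}\cong{}_R\f^*\otimes{}_R\f^*_\bullet$ is a free $R$-module.
\item An element $u\in{}_R\Uid\one_{\ov\la}$ satisfies $\Fr(u)\one_{[\la]}=0$ if and only if it is a combination of lifts $\tilde w_\la$ of non-divisible words.
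\end{enumerate}
Suppose that $l_i$ is odd whenever $\sigma_i\ne0$; this includes the case $\kappa=0$. Then $\Fr({}_R\Uid)=\Kd$. The kernel is then the ideal generated by the $\one_\zeta$ with $\zeta\cap X^*=\emptyset$ and by the lifts of the non-divisible letters at the weights in $X^*$.

We also have $\Fr({}_R\Uid)=\Kd$ if $R$ is a field of characteristic $0$ in which the nonzero $\sigma_i$ remain nonzero.
\end{thm}

We first compute $\Fr$ on the generators.

\begin{prop}\label{prop:rank1}
Let $i\in\Iw$ and $\la\in X^*$. Then
\[
\Fr\bigl(B_{i,\la}^{(n)}\bigr)\one_{[\la]}=\begin{cases}\mf B_{i,\la}^{(n/l_i)},&\text{if } l_i\mid n,\\0,&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Write $q=v_i$, $q^*=v_i^*$, $l=l_i$, and put $s=q^{-l(l-1)/2}t^l$. For $n=kl$ we have
\begin{equation}\label{eq:binom}
\frac{n(n-1)}2=l^2\,\frac{k(k-1)}2+k\,\frac{l(l-1)}2 ,
\end{equation}
so that $q^{-n(n-1)/2}t^n=(q^*)^{-k(k-1)/2}s^k$. Hence it suffices to show that $\Fr$ takes each factor of \eqref{eq:B} to the corresponding factor of \eqref{eq:frakB}.

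For $\exp_i(tF_i)$ this is \eqref{eq:Fr}. Let $\mu\in X^*$. By \eqref{eq:Yn}, \eqref{eq:binom} and Lemma~\ref{lem:braid}, $\Fr(Y_i^{(n)}\one_\mu)$ equals $Y_i^{*(k)}\one_\mu$ if $n=kl$, and $0$ if $l\nmid n$. This settles $\exp_i(tY_i)$.

It remains to treat $\Pi$ for $i\in\Ins$, at a weight $\nu\in\la+\Lambda+\Z\al_i^*$. Put $m_0=\pr{i}{\la}$ and $d=\pr{i^*}{\nu-\la}$. By \eqref{eq:Pi}, $\Pi_{m_0,m_0+ld}(t)$ is a product of factors $A_i(q^{-m_0-2j}t)$ for $l|d|/2$ consecutive values of $j$, inverted if $d>0$. Since $q^2$ has order $l$ in $\mA'$, any $l$ consecutive factors have the product
\[
\bigl(1-\xi_i^lq^{-lm_0}t^l\bigr)\bigl(1-\xi_i'^{\,l}q^{-lm_0}t^l\bigr)=A_i^*\bigl((q^*)^{\pr{i^*}{\la}}s\bigr).
\]
Here we used $\xi_i\xi_i'=-\vs_iq^3$, $n_i=2$ and $(-q)^l=-q^*$. This gives the first line of \eqref{eq:P}. If $l$ is even and $\sigma_i=0$, then $A_i(t)=1-\vs_iq^3t^2$ and $q^4$ has order $l/2$. So any $l/2$ consecutive factors have the product $1-(\vs_iq^3)^{l/2}t^l=1+\gamma_is$. This gives the second line.
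\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\la\in X^*$, and let $w=x_1\cdots x_k$ be a word. We evaluate $\Fr(\tilde w_\la)\one_{[\la]}$ from the right, using Proposition~\ref{prop:rank1} and \eqref{eq:hom}. As long as the letters are divisible, the weights $\la_s$ stay in $X^*$ and each $\Fr(\tilde x_s)$ is applied to $\one_{[\la_s]}$. Therefore
\begin{equation}\label{eq:words}
\Fr(\tilde w_\la)\one_{[\la]}\ \text{ is }\
\begin{cases}\text{a product of generators of }\Kd,&\text{if $w$ is divisible},\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
By Proposition~\ref{prop:iso}, $\Fr({}_R\Uid)\one_{[\la]}\subset\Kd$. Conversely, each generator of $\Kd$ has the form $\Fr(u)\one_{[\mu]}$ and is homogeneous for $X^*/\Lambda$. So each product of generators has this form too. This proves (1). By Lemma~\ref{lem:Lambda}(2), every $\Fr(\one_\zeta)$ is a finite sum of idempotents $\one_{[\la]}$. Hence $\Fr({}_R\Uid)\subset\Kd$.

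The morphism $\Fr$ induces a surjection $p:{}_RM_\la\to{}_RM_\la^*$, which is $\Fr\otimes\Fr$ under \eqref{eq:M}. By Lemma~\ref{lem:ker}, $\ker p$ is spanned by the homogeneous vectors $w\eta_\la$ with $w$ non-divisible. For $u\in{}_R\Uid\one_{\ov\la}$ we have $\Fr(u)\eta_\la=p(u\eta_\la)$. So the map in (2) is surjective, by Proposition~\ref{prop:iso}.

Suppose that $\Fr(u)\eta_\la=0$, and that $u\eta_\la$ is nonzero with top degree $d$. Then $u\eta_\la\in\ker p$. By \eqref{eq:lead} there is a combination $u'$ of lifts of non-divisible words such that $(u-u')\eta_\la$ has top degree less than $d$. By \eqref{eq:words}, we again have $\Fr(u-u')\eta_\la=0$. By induction and Proposition~\ref{prop:iso}, $u$ is a combination of lifts of non-divisible words. Then $\Fr(u)\one_{[\la]}=0$ by \eqref{eq:words}. Together with (1), this proves the injectivity in (2), and it also proves (3).

If $l_i$ is odd whenever $\sigma_i\ne0$, then $\Fr(\one_{\ov\la})=\one_{[\la]}$ by Lemma~\ref{lem:Lambda}(1). So (1) gives the surjectivity. The kernel is as stated by (3), because the rightmost non-divisible letter of a word is lifted at a weight in $X^*$.

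Finally, let $R$ be a field as in the last assertion. If $\sigma_i\neq0$ and $l_i$ is even, then $\kappa_i$ is a nonzero element of $R$, and
\[
\Fr\bigl(B_{i,\la}^{(1)}\bigr)\one_\mu=\kappa_i\bigl((-1)^{\pr{i^*}{\mu}}-(-1)^{\pr{i^*}{\la}}\bigr)\one_\mu\qquad(\mu\in X^*\cap\ov\la).
\]
These elements separate $[\la]$ from the other cosets of $\Lambda$ in $X^*\cap\ov\la$. So $\one_{[\la]}$ lies in the image, and (1) gives the surjectivity.
\end{proof}

\subsection{The $\imath$quantum group $\U^{*,\imath}$}
Since $a^*_{ij}a^*_{ji}=a_{ij}a_{ji}$ and $l_{\tau i}=l_i$, the pair $(\Ib,\tau)$ is a generalized Satake diagram for the dual datum, with the same $\Ins$ and $n_i$. Any parameters for it define a lattice $\bX^*$ and an algebra ${}_R\Usi\subset{}_R\Ud^{*,\wedge}$. From now on we replace $\sigma_i^*$ by $0$ if it vanishes in $R$; this does not change $\Kd$. The $\vs_i^*$ satisfy \eqref{eq:P1}. Thus $(\vs^*,\sigma^*)$ are parameters if and only if
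\begin{equation}\label{eq:D}
a^*_{ki}\in2\Z\quad\text{for all } i,k\in\Ins\text{ such that }\sigma_i^*\ne0\text{ in }R .
\end{equation}
This holds if no two nodes of $\Ins$ are adjacent. It also holds if $l_i$ is odd for all $i\in\Ins$. Indeed, then $\sigma_i^*\ne0$ forces $\sigma_i\neq0$, so $a^*_{ki}l_k=a_{ki}l_i$ is even.

\begin{thm}\label{thm:dual}
\begin{enumerate}
\item Assume \eqref{eq:D}, and define $\U^{*,\imath}$ with the parameters $(\vs^*,\sigma^*)$. Then $\Fr$ restricts to a homomorphism ${}_R\Uid\to{}_R\Usi$. More precisely $\Kd\subset{}_R\Usi$, with equality if and only if $\Lambda=\bX^*$.
\item Let $R$ be a domain of characteristic $0$. Suppose that $\Fr({}_R\Uid)\subset{}_R\Usi$ for some parameters $(\vs',\sigma')$ on $(\Ib,\tau)$. Then $\sigma_i'=\sigma_i^*$ in $R$ for all $i$. In particular \eqref{eq:D} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:Lambda}, $\bX^*$ is a subgroup of finite index in $\Lambda$. As $v_i^*=\pm1$ in $R$, the series \eqref{eq:Pi} of the dual datum is
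\[
\Pi^*_{m_0,m}(s)=A_i^*\bigl((v_i^*)^{m_0}s\bigr)^{-(m-m_0)/2}.
\]
Let $\la'\in[\la]$. Multiply \eqref{eq:frakB} on the right by $\one_{\la'+\bX^*}$. The result is the scalar series $P_{i,\la,\pr{i^*}{\la'-\la}}(s)$ times the series \eqref{eq:B} of the dual datum at $\la'$. Summing over $[\la]/\bX^*$ gives $\Kd\subset{}_R\Usi$.

If $\Lambda=\bX^*$, the two algebras have the same generators, by Proposition~\ref{prop:iso}. Otherwise $\one_{\bX^*}\ne\one_\Lambda$, although both fix $\eta_0$. So $\one_{\bX^*}\notin\Kd$ by Theorem~\ref{thm:main}(2).

(2) Only $i\in\Ins$ needs an argument. The element $\Fr(B_{i,0}^{(l_i)})\one_{\bX^*}$ of ${}_R\Usi$ sends $\eta_0$ to $F_i\eta_0$. By Proposition~\ref{prop:iso} it equals the element $B_{i,0}^{(1)}$ of ${}_R\Usi$. Multiply both by $\one_\mu$, where $\mu=2\al_i^*\in\bX^*\cap\Lambda$, and compare the coefficients of $\one_\mu$. They are $-2\sigma_i^*$ and $-2\sigma_i'$.
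\end{proof}

\begin{rem}\label{rem:odd}
Let $\kappa=0$ and let all $l_i$ be odd. Then $\sigma^*=0$. Also $\Lambda=\bX^*$, by an argument from \cite[\S2]{SZ26b}: both $2\Lambda$ and $(\prod_il_i)\Lambda$ lie in $(1-\theta)X^*$. So $\Fr:{}_R\Uid\to{}_R\Usi$ is onto. In the setting of \cite{BS21} we have $\vs_i^*=\vs_i^{N^2}$ in $\mA'$, and we recover \cite[Theorem~4.1]{BS21}.
\end{rem}

\begin{rem}
The hypothesis $\kappa=0$ cannot simply be dropped from that theorem. If the target has parameters $\kappa_i'\in\bA$, as in \cite{BS21}, then $\sigma_i'=0$ in $R$. So Theorem~\ref{thm:dual}(2) forces $\sigma_i^*=0$. But for $\mf{sl}_2$ with $N=3$, $\vs=v^{-1}$ and $\kappa=2$, one finds $\xi^3+\xi'^3=-\sigma^3-3v^2\sigma\ne0$ in $\mA'$.
\end{rem}

\subsection{The Lie algebra of the image}
Assume that the type is finite, that $R$ is a field of characteristic $0$, and that all $v_i^*=1$ in $R$. Then ${}_R\Ud^*$ is the modified enveloping algebra of a reductive Lie algebra $\mf g^*$, with Cartan subalgebra $\mf h$ and Chevalley generators $e_i,f_i,h_i$. Write $\mf h=\mf h^\theta\oplus\mf a$, with $\theta=-1$ on $\mf a$. Let $\mf n$ be the nilradical of the standard parabolic subalgebra of $\Ib$. Let $\mf k$ be the Lie subalgebra generated by $\mf h^\theta$, by $e_j,f_j$ ($j\in\Ib$), and by
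\[
b_i=f_i+\vs_i^*\,\T_{\wb}(e_{\tau i})-\tfrac12\sigma_i^*h_i\qquad(i\in\Iw).
\]

\begin{cor}\label{cor:Lie}
We have $\Kd=\bigoplus_{c\in X^*/\Lambda}U(\mf k)\one_c$ and $\mf g^*=\mf k\oplus\mf a\oplus\mf n$.
\end{cor}

\begin{proof}
By \eqref{eq:frakB}, $\mf B^{(1)}_{i,\la}=(b_i+\frac12\sigma_i^*\pr{i^*}{\la})\one_{[\la]}$. Also $\mf h^\theta$ acts on each $\one_c$ by scalars. Hence $U(\mf k)\one_c\subset\Kd$. Iterated brackets of the $b_i$ and $f_j$ agree with those of the $f_i$ and $f_j$ up to terms of lower degree, so $\mf g^*=\mf k+\mf a+\mf n$. Therefore $U(\mf k)\eta_\la={}_RM_\la^*$, and the first equality follows from Theorem~\ref{thm:main}(2).

Suppose $a+n\in\mf k$ with $a\in\mf a$ and $n\in\mf n$. Then $(a+n)\one_\Lambda\in\Kd$ kills $\eta_0$, so it is zero. Thus $n=0$ and $a$ vanishes on $\Lambda\supset(1-\theta)X^*$, whence $a=0$.
\end{proof}

In the examples $R=\C$, the root datum is simply connected, and $\vs_i\in\pm v^\Z$.

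\begin{example}
Take type BII, so that $\I=\{1,\dots,n\}$ has type $B_n$ with $n\cdot n=2$, and $\Ib=\{2,\dots,n\}$. Let $8\mid N$. Then $\mf g^*=\mf{sp}_{2n}=S^2(V_1\oplus V')$, where $\dim V_1=2$ and the black nodes generate $S^2V'$. We have $b_1=u\cdot x$, with $0\neq u\in V_1$ and $x$ a highest weight vector of $V'$. Hence $\mf k=S^2(u^\perp)$ is the stabilizer of $u$, which is not reductive. For $n=2$ this is the non-admissible dual datum noted in \cite[\S3.2]{BS21}.
\end{example}

\begin{example}\label{ex:AIII}
Take type AIII, so that $\mf g^*=\mf{sl}_m$ with $m=2p+r$ and $p,r\ge1$. Here $\tau i=m-i$ and $\Ib=\{p+1,\dots,p+r-1\}$. In terms of matrix units,
\begin{equation}\label{eq:bp}
b_p=e_{p+1,p}+\vs_p^*\,e_{p+1,p+r+1},\qquad
b_{p+r}=e_{p+r+1,p+r}+(-1)^{r-1}\vs_{p+r}^*\,e_{p,p+r}.
\end{equation}
The parameters of \cite{BS21} satisfy $\vs_p\vs_{p+r}=(-1)^{r-1}v^r$. Hence
\begin{equation}\label{eq:sgn}
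(-1)^{r-1}\vs_{p+r}^*=\vs_p^*\quad\text{if $N$ is odd},\qquad
(-1)^{r-1}\vs_{p+r}^*=-\vs_p^*\quad\text{if } 4\mid N.
\end{equation}
Let $p=1$ (type AIV) and $4\mid N$, and put $c=\vs_1^*$. The generators of $\mf k$ commute with the rank one nilpotent matrix $e_{m1}+ce_{mm}-ce_{11}-c^2e_{1m}$. Its centralizer and $\mf k$ both have dimension $(m-1)^2$, so they are equal.
\end{example}

\section{Frobenius splittings}\label{sec:5}

The splittings of Lusztig \cite[35.1.10]{Lu} and of Bao and Song \cite{BSo22} preserve the weight idempotents. We show that no such splitting exists in type AIII once there is a black node.

Take the simply connected datum of Example~\ref{ex:AIII} with $r\ge2$, the parameters of \cite{BS21}, and $N=l>1$ odd. By Remark~\ref{rem:odd}, $\Fr$ maps ${}_R\Uid$ onto ${}_R\Usi=\Kd$, and $X^*_\imath$ is identified with $lX_\imath\subset X_\imath$.

\begin{thm}\label{thm:nosplit}
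Let $R$ be $\mA'$ or a field of characteristic $0$. There is no $R$-algebra homomorphism $\varphi:{}_R\Usi\to{}_R\Uid$ such that $\varphi(\one_\zeta)=\one_\zeta$ for all $\zeta\in X_\imath^*$.
\end{thm}

\begin{proof}
By base change we may assume that $R$ is a field. We have $X=\Z^m/\Z(1,\dots,1)$. The map
\[
\psi(\mu)=(\mu_1+\mu_m,\ \dots,\ \mu_p+\mu_{m+1-p};\ \mu_{p+1},\dots,\mu_{p+r})
\]
identifies $X_\imath$ with $\Z^{p+r}/\Z(2,\dots,2;1,\dots,1)$. Distinct vectors with the same coordinate sum have distinct classes. Let $C$ be the set of vectors in $l\Z^{p+r}$ with sum $(p+1)l$. It is a subset of $X^*_\imath$, stable under translation by each $\psi(\al_i^*)$.

Let $V$ be the Weyl module of ${}_R\Ud$ whose highest weight is the partition
\[
(l,\underbrace{l-1,\dots,l-1}_{p},\underbrace{1,\dots,1}_{p},0,\dots,0)
\]
of $(p+1)l$. If $\varphi$ exists, then $W=\bigoplus_{\zeta\in C}\one_\zeta V$ is a module over ${}_R\Usi$, with weight spaces $\one_\zeta V$. By Corollary~\ref{cor:Lie} it is a $\mf k$-module.

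Let $\mu$ be a weight of $V$ with $\psi(\mu)\in C$. Each entry of $\mu$ lies between $0$ and $l$, and any two entries have sum at most $2l-1$. So each coordinate of $\psi(\mu)$ is $0$ or $l$, and at most one of the last $r$ is nonzero. Since the sum is $(p+1)l$, the first $p$ coordinates all equal $l$. The value $\zeta_0=(l,\dots,l;l,0,\dots,0)$ is attained, by a permutation of the highest weight.

The element $b_p$ changes the $p$-th coordinate by $-l$, so it acts on $W$ by zero. By \eqref{eq:bp} and \eqref{eq:sgn}, and since $r\ge2$,
\[
[b_p,b_{p+r}]=2\vs_p^*\,e_{p+1,p+r}=\pm2\,e_{p+1,p+r}.
\]
This is a nonzero element of the simple Lie algebra $\mf{sl}_r$ generated by the black nodes. Hence $\mf{sl}_r$ acts on $W$ by zero. But $h_{p+1}$ acts on $\one_{\zeta_0}V\ne0$ by $1$, a contradiction.
\end{proof}

\section{Small quantum symmetric pairs}\label{sec:6}

In this section the type is finite, $R$ is a field of characteristic $0$, and \eqref{eq:Lua} holds. Let $\Phi^+$ and $\Phi_\bullet^+$ be the positive roots of $\I$ and $\Ib$. Put $l_\al=l_i$ if $\al$ is conjugate to $\al_i$.

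\begin{definition}
Let $\dot{\mf u}^\imath$ be the subalgebra of ${}_R\Uid$ generated by the $B_{i,\la}^{(n)}$ with $i\in\Iw$, $0\le n<l_i$, and the $E_j^{(n)}\one_{\ov\la}$, $F_j^{(n)}\one_{\ov\la}$ with $j\in\Ib$, $0\le n<l_j$, for all $\la\in X$.
\end{definition}

\begin{thm}\label{thm:small}
For all parameters and all $\zeta\in X_\imath$,
\[
\dim_R\dot{\mf u}^\imath\one_\zeta=\prod_{\al\in\Phi^+}l_\al\ \prod_{\al\in\Phi_\bullet^+}l_\al .
\]
\end{thm}

\begin{proof}
Let $\dot{\mf u}\subset{}_R\Ud$ be generated by the $\one_\mu$ and by the $E_i\one_\mu$, $F_i\one_\mu$ with $l_i\ge2$. Let $\mf f\subset{}_R\f$ and $\mf f_\bullet\subset{}_R\f_\bullet$ be generated by the $\theta_i$ with $l_i\geq2$. These algebras contain the divided powers of exponent less than $l_i$. We have $\dot{\mf u}\one_\la=\mf f^-\mf f^+\one_\la$, so $\dot{\mf u}\eta_\la\cong\mf f\otimes\mf f_\bullet$ under \eqref{eq:M}.

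By \eqref{eq:Lua} and the formulas in the proof of Lemma~\ref{lem:braid}, each $\T_j$ preserves $\dot{\mf u}$. So \eqref{eq:Yn} and \eqref{eq:B} give $\dot{\mf u}^\imath\one_\mu\subset\dot{\mf u}$ for all $\mu$. For $\la\in\zeta$, Proposition~\ref{prop:iso} therefore embeds $\dot{\mf u}^\imath\one_\zeta$ in $\dot{\mf u}\eta_\la$. The latter is spanned by the $w\eta_\la$ for words $w$ with all exponents less than $l_i$. So the embedding is onto, by \eqref{eq:lead} and induction on the degree.

Finally, ${}_R\f\cong{}_R\f^*\otimes\mf f$ as graded spaces by \cite[Theorem~35.4.2]{Lu}, and the positive roots of the dual datum are the $l_\al\al$. Comparing characters gives $\dim\mf f=\prod_{\al\in\Phi^+}l_\al$, and likewise for $\mf f_\bullet$.
\end{proof}

\end{document}
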